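# The Potts frustrated model: onset and law of non-exponential relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional simulations by Franzese and Coniglio indicate that a model of $s$-state Potts spins coupled to frustrated Ising spins stops relaxing exponentially at the Griffiths temperature $T_c(s)$ when the signs of the couplings are random, and at a lower temperature when they are fully frustrated. We prove that the onset is exactly $T_c(s)$ for random signs, for every $s\ge1$ and every dimension $d\ge2$. For fixed signs, the onset is $T_c(s)$ if there are arbitrarily large unfrustrated cubes, and it is strictly lower otherwise. We also find the law of relaxation for random signs in an interval below $T_c(s)$. For $d=2$ and every $s$, and for the $\pm J$ Ising spin glass in every dimension, the averaged autocorrelation decays as $\exp[-(\ln t)^{d/(d-1)+o(1)}]$.

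## 1. Introduction

Many glassy systems lose exponential relaxation at a temperature $T^*$ well above the one at which they freeze. In spin glasses (SG) this is attributed to rare unfrustrated regions, which order at the critical temperature $T_c$ of the pure ferromagnet. The argument predicts $T^*=T_c$ and a tail $\exp[-c(\ln t)^{d/(d-1)}]$ (Randeria *et al.* 1985). Simulations are usually fitted with stretched exponentials instead (Ogielski 1985). The percolation temperature $T_p$ of the Fortuin–Kasteleyn (FK) clusters has also been proposed as the onset (see Campbell and Bernardi 1994, Franzese and Coniglio 1998).

Franzese and Coniglio (2001) compared a Potts spin glass (PSG) with a Potts fully frustrated (PFF) model. For $d=s=2$ they found numerically $T^*\simeq T_c$ in the first and $T^*\simeq T_p<T_c$ in the second.

The closest rigorous results are of two kinds. Above $T_c$, Yin and Khemani (2026) obtained a spectral gap for the ferromagnetic Potts model in all dimensions, from a criterion that requires spatially uniform decay of correlations. In the Griffiths phase, Cesi *et al.* (1997a, b) proved upper bounds of the predicted type under a mixing hypothesis. Alexander *et al.* (1998) verified that hypothesis for a class of random Ising models, and obtained matching lower bounds for the diluted ferromagnet.

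Two difficulties arise when only the signs are random. The usual comparison with the ferromagnet of couplings $|J_{xy}|$ (Newman 1994) stops at $T_c$, and there are no vanishing couplings to isolate a slow region. We know of no earlier proof of either bound for $\pm J$ couplings below $T_c$. Percolation thresholds of frustrated FK clusters were studied by De Santis and Gandolfi (1999), but without monotonicity the absence of percolation does not by itself give mixing.

Here we overcome both difficulties. We show that a frustrated plaquette transmits boundary influence no better than a strictly weaker ferromagnetic one. We turn this into bounds on the dynamics that tolerate rare bad regions. Finally, we isolate slow regions by a weighted sum over the signs on their boundary.

## 2. The PSG and PFF models

Fix integers $d\ge2$ and $s\ge1$. Each site of the torus $(\mathbb Z/n\mathbb Z)^d$, $n\ge3$, carries a spin $u_x=(\sigma_x,S_x)$ with $\sigma_x\in\{1,\dots,s\}$ and $S_x=\pm1$. The Hamiltonian is

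$$H=-sJ\sum_{\langle x,y\rangle}\big[\delta_{\sigma_x\sigma_y}(\epsilon_{xy}S_xS_y+1)-2\big],\qquad \epsilon_{xy}=\pm1,\quad J>0. \tag{1}$$

A plaquette is *frustrated* if the product of its signs is $-1$. A cube is *unfrustrated* if it contains no frustrated plaquette. In the PFF model all plaquettes are frustrated. In the PSG the signs are independent and equal $+1$ with a fixed probability in $(0,1)$. For $s=1$ the PSG is the $\pm J$ Ising SG. Brackets denote thermal averages and a bar denotes the average over signs.

Each spin is resampled at rate one from its conditional Gibbs law. The spectral gap $\lambda$ is the largest constant such that

$$\lambda\,\mathrm{Var}f\le\mathcal E(f):=\sum_x\langle\mathrm{Var}_xf\rangle\quad\text{for all }f,$$

where $\mathrm{Var}_X$ is the variance given the spins outside $X$. The averaged equilibrium autocorrelation is

$$\Gamma_n(t)=\overline{\langle S_0(0)S_0(t)\rangle}.$$

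By symmetry $\langle S_x\rangle=0$, so $0\le\langle S_0(0)S_0(t)\rangle\le e^{-\lambda t}$.

Put $q=2s$ and $v=e^{2sJ/k_BT}-1$. Call an edge $xy$ *satisfied* if $\sigma_x=\sigma_y$ and $\epsilon_{xy}S_xS_y=1$. The Gibbs measure is the spin marginal of

$$\mathbf P(u,\eta)\propto v^{|\eta|}\,\mathbf 1[\text{every edge of }\eta\text{ is satisfied}], \tag{2}$$

where $\eta$ is the set of open edges, or bonds (Edwards and Sokal 1988, Coniglio *et al.* 1991). Given $\eta$, each cluster independently takes one of its $q$ allowed spin assignments, uniformly.

Let $\phi^0_\Lambda$ and $\phi^1_\Lambda$ be the free and wired ferromagnetic FK measures in a cube $\Lambda$, with edge weight $v$ and cluster weight $q$. Let $\phi^0,\phi^1$ be their infinite-volume limits and $\theta=\phi^1(0\leftrightarrow\infty)$. The critical weight $v_c$ defines $T_c=T_c(s)$, and $T<T_c$ means $v>v_c$.

Distances are in the sup norm. We write $X^{(r)}$ for the $r$-neighbourhood of $X$, $\Lambda_r(x)=\{x\}^{(r)}$, and $E(X)$ for the edges with an endpoint in $X$. Sides of boxes count vertices. Positive constants $c,C$ do not depend on $n$, $t$ or the realization of the signs.

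We use the FKG and Holley inequalities, monotonicity in edge weights and boundary conditions (Grimmett 2006), and three further facts about the ferromagnet.

**(F1)** If $v<v_c$, then $\phi^1_{\Lambda_r(0)}(0\leftrightarrow\partial\Lambda_r(0))\le e^{-cr}$ (Duminil-Copin *et al.* 2019).

**(F2)** If $v>v_c$, then $\phi^0$ and $\phi^1$ almost surely have exactly one infinite cluster. They coincide for all but countably many $v$ (Grimmett 2006, chapters 4 and 5).

**(F3)** Let $v>v_c$, and let $d=2$ or $q=2$. In a cube of large side $L$, with $\phi^0_\Lambda$-probability at least $1-e^{-cL^{d-1}}$, some cluster has at least $\frac34\theta L^d$ vertices. For $d=2$ see Couronné and Messikh (2004), with the threshold identified by Beffara and Duminil-Copin (2012). For $q=2$, $d\ge3$, see Pisztora (1996), whose hypotheses were proved by Bodineau (2005, 2006).

## 3. Statics and dynamics of the models

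Our first result concerns fixed signs.

**Theorem 1.**

(a) *If $T>T_c$, then $\lambda$ is bounded away from zero, uniformly in $n$ and in the signs.*

(b) *For every $m\ge2$ there is $T_m<T_c$ such that the same holds for each $T>T_m$, uniformly over the signs with no unfrustrated cube of side $m$. The case $m=2$ includes the PFF model.*

(c) *Along any sequence of sign patterns containing unfrustrated cubes of diverging side, $\lambda\to0$ for all but countably many $T<T_c$.*

Part (a) can also be obtained from the criterion of Yin and Khemani (2026) and the comparison of Newman (1994), and we do not claim it as new. Our second result concerns random signs.

**Theorem 2.** *In the PSG the following hold.*

(a) *If $T>T_c$, then $\Gamma_n(t)\le e^{-ct}$. If $T<T_c$, then for every $a>0$ there are $c_a>0$ and $n_a$ such that $\Gamma_n(t)\ge c_ae^{-at}$ for all $t\ge0$ and $n\ge n_a$.*

(b) *There is $T_0<T_c$ such that for each $T>T_0$, all large $t$ and all $n\ge Ct$,*

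$$\Gamma_n(t)\le\exp\left[-c\,\frac{(\ln t)^{d/(d-1)}}{(\ln\ln t)^{d-1}}\right]. \tag{3}$$

(c) *If $d=2$ or $s=1$, then for each $T<T_c$, all large $t$ and all $n\ge t$,*

$$\Gamma_n(t)\ge\exp\left[-C(\ln t)^{d/(d-1)}\right]. \tag{4}$$

Let $T^*$ be the lowest temperature above which relaxation is always exponential, uniformly in $n$. The theorems give $T^*=T_c$ for the PSG and $T^*<T_c$ for the PFF model. We prove the static estimates first and the dynamical ones afterwards.

### 3.1 Frustration as a weaker coupling

A *region* $\mathcal R=(D,F,\xi)$ consists of a vertex set $D$, a set $F\subset E(D)$ of free edges, and a frozen bond configuration $\xi$ on $E(D)\setminus F$. For spins $\zeta$ on $D^c$ compatible with $\xi$, let $\nu^\zeta_{\mathcal R}$ be the conditional law under (2) of the spins in $D$ and the bonds in $F$.

We compare it with the ferromagnetic measure on $F$,

$$\phi(\omega)\propto q^{k(\omega\cup\xi)}\prod_{e\in\omega}w_e,$$

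where $k$ counts the clusters contained in $D$. When $w\equiv v$, the bond marginal of $\nu=\nu^\zeta_{\mathcal R}$ is $\phi$ conditioned on the decreasing event that the open edges can all be satisfied.

Let $\mathcal C_e$ be the event that the endpoints of $e$ are joined by other open edges, with $D^c$ counted as one vertex. Put $p=v/(v+1)$ and $p'=v/(v+q)$. Given the other bonds, $e$ is open with probability $p'$ off $\mathcal C_e$ and $p$ on $\mathcal C_e$. The only exception is that under $\nu$ the probability is zero if the other bonds force $e$ to be unsatisfied. We then call $e$ *forbidden*; this implies $\mathcal C_e$. Hence, if $w_e=v$,

$$\begin{aligned}\phi(\omega_e=1)&=p'+(p-p')\,\phi(\mathcal C_e),\\ \nu(\eta_e=1)&=p'+(p-p')\,\nu(\mathcal C_e)-p\,\nu(e\text{ forbidden}).\end{aligned}\tag{5}$$

Call a plaquette *active* in $\mathcal R$ if its four edges are free, at most one of its vertices is outside $D$, and no open edge of $\xi$ touches its vertices in $D$. For an increasing event $A$ write

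$$I_e(A)=\phi(A\mid\omega_e=1)-\phi(A\mid\omega_e=0)\ge0,$$

so that $\mathrm{Cov}(A,\omega_e)=\mathrm{Var}(\omega_e)I_e(A)$. The first lemma is a local comparison of the kind introduced by Bezuidenhout *et al.* (1993).

**Lemma 1.** *Let $A$ be increasing and let all weights lie in $[v_c/2,2v_c]$.*

(i) *There is $\kappa=\kappa(d,s)>0$ such that $\mathrm{Cov}(A,\omega_f)\ge\kappa\,\mathrm{Cov}(A,\omega_e)$ whenever $e$ and $f$ lie on a common active plaquette.*

(ii) *Obtain $\phi^*$ from $\phi$ by multiplying the weights on a set $G$ by $1-\delta\in(0,1)$, and put $\Sigma_G=\sum_{f\in G}\mathrm{Cov}(A,\omega_f)$. Then*

$$\delta(1-\delta)^{|G|}\,\Sigma_G\le\phi(A)-\phi^*(A)\le\delta(1-\delta)^{-|G|}\,\Sigma_G .$$

*Proof.* (i) Let $e\neq f$. Condition on $\omega_e$. The conditional covariance is nonnegative by FKG, so

$$\mathrm{Cov}(A,\omega_f)\ge\mathrm{Cov}(A,\omega_e)\,I_e(\omega_f=1).$$

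As in (5), $I_e(\omega_f=1)\ge cI_e(\mathcal C_f)$, because $q\ge2$. By monotonicity, $I_e(\mathcal C_f)$ is at least the probability, given $\omega_e=0$, that $e$ is pivotal for $\mathcal C_f$.

Suppose the other two edges of the plaquette are open, and all remaining edges touching its vertices in $D$ are closed. Removing $e$ and $f$ splits the plaquette into two arcs, at least one of which lies in $D$ and is isolated. So $e$ is pivotal. This configuration prescribes at most $8d$ free edges, and its probability is bounded below.

(ii) With $h=(1-\delta)^{|\omega\cap G|}$ we have $\phi(A)-\phi^*(A)=-\mathrm{Cov}(A,h)/\phi(h)$ and $(1-\delta)^{|G|}\le\phi(h)\le1$. The function $h+\delta|\omega\cap G|$ is increasing, and $h+\delta(1-\delta)^{|G|}|\omega\cap G|$ is decreasing. Apply FKG to each. ∎

Let $\mathcal M$ be a family of vertex-disjoint frustrated plaquettes, all active in $\mathcal R$. Denote by $\phi_{\mathcal R,\mathcal M}$ the ferromagnetic measure with weight $(1-\delta)v$ on their edges and $v$ elsewhere.

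**Lemma 2.** *There is $\delta=\delta(d,s)\in(0,\frac12]$ such that the following hold for $v\in[v_c,2v_c]$. If $\mathcal M$ is empty they hold for all $v$.*

(i) *The bonds under $\nu^\zeta_{\mathcal R}$ are stochastically dominated by $\phi_{\mathcal R,\mathcal M}$.*

(ii) *For $Y\subset D$, consider the joint law of the spins in $Y$ and the bonds in $E(Y)$. Its versions under $\nu^\zeta_{\mathcal R}$ and $\nu^{\zeta'}_{\mathcal R}$ differ in total variation by at most $\phi_{\mathcal R,\mathcal M}(Y\leftrightarrow D^c)$.*

For empty $\mathcal M$ this is the classical comparison (Newman 1994).

*Proof.* (i) We use induction on $|\mathcal M|$, for all regions at once. The empty case is FKG. Take $P\in\mathcal M$ and any edge $e$ of $P$, and write $\phi'=\phi_{\mathcal R,\mathcal M\setminus\{P\}}$.

With $\nu$-probability at least $(1-p)^{8d}$, all edges touching $P\cap D$ are closed. Opening the three edges of $P$ other than $e$ multiplies the weight of such a configuration by $(v/q)^3$. It also makes $e$ forbidden, since $P$ is frustrated. Let $\gamma>0$ be the minimum of $p(1-p)^{8d}(v/q)^3$ over $v\in[v_c,2v_c]$. By induction $\nu(\mathcal C_e)\le\phi'(\mathcal C_e)$, so (5) gives

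$$\nu(\eta_e=1)\le b:=\phi'(\omega_e=1)-\gamma. \tag{6}$$

For increasing $A$, Lemma 1 gives $\phi'(A)-\phi_{\mathcal R,\mathcal M}(A)\le16\delta\kappa^{-1}I_e(A)$, with $I_e$ computed under $\phi'$. Choose $\delta=\min(\frac12,\gamma\kappa/16)$. Then

$$b\,\phi'(A\mid\omega_e=1)+(1-b)\,\phi'(A\mid\omega_e=0)=\phi'(A)-\gamma I_e(A)\le\phi_{\mathcal R,\mathcal M}(A). \tag{7}$$

Freezing $e$ leaves the other plaquettes active. By induction, $\nu(A\mid\eta_e=i)\le\phi'(A\mid\omega_e=i)$ for $i=0,1$. Together with (6) and (7) this proves (i).

(ii) Let $\Delta(\mathcal R)$ be the largest distance over $\zeta,\zeta'$, and let $A=\{Y\leftrightarrow D^c\}$. If $Y\not\subset D$, set both sides of the claim equal to $1$. Write $\mathcal R-x$ for the restriction of $\mathcal R$ to $D\setminus\{x\}$. We use induction on $|D|+|F|$.

Suppose an open edge of $\xi$ joins $D^c$ to some $x\in D$. Then $\zeta$ determines $u_x$, and $x$ belongs to no plaquette of $\mathcal M$. Passing to $\mathcal R-x$ leaves the right side unchanged, and induction applies. If there is no such edge, and no free edge joins $D^c$ to $D$, then $\Delta=0$.

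In the remaining case take a free edge $e$ from $D^c$ to $x\in D$, and a number $b\le1$ with $\nu^\zeta_{\mathcal R}(\eta_e=1)\le b$ for all $\zeta$. Let $\mathcal R_0$ be $\mathcal R$ with $e$ frozen closed. Each $\nu^\zeta_{\mathcal R}$ equals $(1-b)\nu^\zeta_{\mathcal R_0}$ plus a remainder of mass $b$, which is a nonnegative combination of the laws given $\eta_e=0$ and $\eta_e=1$. Conditioning on $u_x$ shows that, on the variables of $\mathcal R-x$, the remainder is a mixture of measures $\nu^{\zeta''}_{\mathcal R-x}$. Therefore

$$\Delta(\mathcal R)\le(1-b)\,\Delta(\mathcal R_0)+b\,\Delta(\mathcal R-x). \tag{8}$$

On the ferromagnetic side, $\mathcal R_0$ and $\mathcal R-x$ correspond to conditioning on $\omega_e=0$ and $\omega_e=1$. We choose $e$ and $b$ as follows.

- If all plaquettes of $\mathcal M$ lie in $D$, take any such $e$ and $b=\phi_{\mathcal R,\mathcal M}(\omega_e=1)$, which is allowed by (i). All plaquettes of $\mathcal M$ stay active in both new regions. By induction the right side of (8) is at most $\phi_{\mathcal R,\mathcal M}(A)$.
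- If some $P\in\mathcal M$ has a vertex outside $D$, take an edge $e$ of $P$ at that vertex, and $b$ from (6). The family $\mathcal M\setminus\{P\}$ stays active. By induction the right side of (8) is at most the left side of (7). ∎

### 3.2 Decay of correlations below $T_c$

Partition the torus into a grid of *cells* with sides in $[m,2m)$. For the PSG take $m=2$. If $v\ge v_c$, mark one frustrated plaquette in each cell that contains any, by a rule depending only on the signs in that cell. If $v<v_c$, mark nothing. For $v\ge v_c$ the cells are thus marked independently, each with probability at least some $\rho>0$. In the setting of Theorem 1(b), $\rho=1$ and no average is needed.

For a vertex set $U$, let $\phi_U$ be $\phi_{\mathcal R,\mathcal M}$ with $D=U$, $F=E(U)$, and $\mathcal M$ the marked plaquettes contained in $U$. By Lemma 2(i), $\phi_U$ dominates the equilibrium bonds in $E(U)$. Define

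$$\psi_r(x)=\phi_{\Lambda_r(x)}\big(x\leftrightarrow\Lambda_r(x)^c\big).$$

By monotonicity,

$$\phi_U\big(x\leftrightarrow\Lambda_r(x)^c\big)\le\psi_r(x)\qquad\text{if }\Lambda_r(x)\subset U. \tag{9}$$

**Lemma 3.** *There is $v_0=v_0(d,s,m,\rho)\in(v_c,2v_c]$ such that $\overline{\psi_r(x)}\le Ce^{-cr}$ for each $v<v_0$ and all $n>4r$.*

*Proof.* For $v<v_c$ this is (F1), whatever the signs. Let $v\in[v_c,2v_c]$ and let $A$ be the event defining $\psi_r(x)$. We average one cell at a time, as Aizenman *et al.* (1987) did for single bonds.

Take a cell whose $1$-neighbourhood lies in $\Lambda_r(x)$. Let $G$ consist of the edges $\{y,y+\mathbf e_i\}$, $1\le i\le d$, with $y$ in the cell. Fix all weights outside $G$, and let $\phi$ have weight $v$ on $G$.

Any two edges of $G$ are linked by a chain of boundedly many active plaquettes. By Lemma 1, a mark in the cell therefore lowers the probability of $A$ by at least $c_1\Sigma_G$, where $c_1=c_1(d,s,m)>0$. The average over the cell is at most $\phi(A)-\rho c_1\Sigma_G$. By Lemma 1(ii), this is at most the probability of $A$ with deterministic weight $(1-\delta')v$ on all of $G$, for a small enough $\delta'=\delta'(d,s,m,\rho)\in(0,\frac12]$.

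Make this replacement in each such cell in turn. Afterwards all edges of $E(\Lambda_{r-2m}(x))$ have weight $(1-\delta')v$. Wire the exterior of that cube and apply (F1). This proves the lemma with $v_0=v_c/(1-\delta')$. ∎

The temperatures $T_m$ and $T_0$ are those corresponding to $v_0$.

### 3.3 The spectral gap

We first recall a bound for arbitrary finite sets, due for Ising spins to Cesi *et al.* (1997a).

**Lemma 4.** *For finite $X\subset\mathbb Z^d$, with any signs and boundary spins, the gap in $X$ is at least $\exp(-C|X|^{1-1/d})$.*

*Proof.* Treat the boundary spins as single-site fields. Sets of bounded size are covered by comparison with a product measure, whose gap is $1$.

For larger $X$, take in each direction the interval between the $1/(4d)$ and $1-1/(4d)$ quantiles of that coordinate on $X$. The product of these intervals contains half of $X$, so one of them contains at least $(|X|/2)^{1/d}$ integers. Some hyperplane through it cuts at most $C|X|^{1-1/d}$ edges of $X$ and leaves at least $|X|/(4d)$ sites on each side.

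Deleting these edges changes the measure, and hence variances and $\mathcal E$, by a factor at most $\exp(C|X|^{1-1/d})$. The gap of the resulting product is the smaller of the two gaps. Iterating gives a geometric series in the exponent. ∎

Put $K=25^d$, take $r\ge2m$, and let $\ell=10Kr$. Group the cells into a grid of boxes with sides in $[\ell,3\ell]$. Given a threshold $\psi_*$, call a vertex $z$ *bad* if $\psi_r(z)>\psi_*$. Call a box bad if it is within distance $4\ell$ of a bad vertex.

Link bad boxes at distance at most $8\ell$. A *core* is either the union of a connected class of bad boxes or a single box that is not bad. Put the bad cores in layer $1$. Distribute the others greedily among layers $2,\dots,K$, so that cores in the same layer are more than $8\ell$ apart.

For a core $Q$, let $B=B(Q)$ be the union of the cells meeting $Q^{(\ell)}$, and let $D=D(Q)=Q^{(3\ell)}$. If $z$ is bad, then $\Lambda_{4\ell}(z)$ lies in a single bad core. Consequently

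$$D\setminus Q\ \text{ contains no bad vertex.} \tag{10}$$

**Proposition 5.** *Let $v<v_0$. Suppose that $|Q^{(4\ell)}|\le V<n$ for every core, and that $(5dKV)^{4K+2}\psi_*\le\frac14$. Then $\lambda\ge\exp(-CV^{1-1/d})$.*

The proof equilibrates the system in a bounded number of layers, an idea used by Brandão and Kastoryano (2019) to prepare Gibbs states. For monotone systems, Martinelli and Olivieri (1994) and Harel and Spinka (2018) derived relaxation from weak mixing. In our case only the comparison measure is monotone.

*Proof.* Write $\mathcal V=5dKV$.

*Step 1: an auxiliary chain.* To update a core, resample from (2) the bonds in $E(B)$ and the spins in $D$, given all other variables. Updates in one layer commute. Their product $\Pi_j$ for layer $j$ is an orthogonal projection in $L^2(\mathbf P)$.

Let $\Pi_{K+1}$ resample, given $\eta$, the spins of every cluster contained in some $B$. It is the product over the cores of the commuting projections that condition on $\eta$ and on the spins outside $B$. One *round* applies the layers $1,\dots,K,K+1,K,\dots,1$. Its operator is $\mathcal A^*\mathcal A$, where $\mathcal A=\Pi_{K+1}\Pi_K\cdots\Pi_1$.

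For $j\le K$, let $W_j$ be the $(\ell-4jr)$-neighbourhood of the union of the cores in layers $1,\dots,j$. Thus $W_0$ is empty and $W_K$ is the whole torus. For a core in layer $j$ put

$$U=D\cap(W_{j-1}\cup B),\qquad Y=W_j\cap B^{(1)}.$$

Then $Q\subset Y$ and $Y^{(4r)}\subset U$. A path from $Y$ to $U^c$ visits a vertex at distance $2r$ from $Y$, and that vertex is not bad by (10). Hence (9) gives

$$\phi_U(Y\leftrightarrow U^c)\le V\psi_*,\qquad\text{and likewise}\qquad\phi_B(Q\leftrightarrow B^c)\le V\psi_*. \tag{11}$$

Couple two copies of the chain as follows. If they agree on the spins in $D^{(1)}$ and the bonds in $E(D)$, update the core identically. Otherwise use a coupling that is optimal for the bonds in $E(Y)\cap E(B)$. In layer $K+1$, give equal spins to the resampled clusters common to both copies.

*Step 2: loss of memory.* Let $a_j$ be the largest probability that a given bond of $E(W_j)$ differs in the two copies after layers $1,\dots,j$. The maximum is over bonds and initial pairs, and $a_0=0$. We claim that

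$$a_j\le4dV a_{j-1}+V\psi_*. \tag{12}$$

An edge of $E(W_j)$ that is not updated in layer $j$ belongs to $E(W_{j-1})$, so the bound holds for it. An updated one belongs to $E(Y)\cap E(B)$ for some core of that layer.

For that core let $\xi$ be the configuration of the first copy on $E(U)\setminus E(B)$. This set has at most $2dV$ edges and lies in $E(W_{j-1})$. So the second copy has the same $\xi$, except with probability at most $2dVa_{j-1}$. When it does, both updates, restricted to the region $\mathcal R=(U,E(B),\xi)$, are mixtures of measures $\nu^\zeta_{\mathcal R}$.

The marked plaquettes in $B$ are active in $\mathcal R$. The other marked plaquettes have no edge in $E(B)$, because $B$ is a union of cells. By Lemma 2(ii), the optimal coupling fails with probability at most

$$g(\xi)=\phi_U(Y\leftrightarrow U^c\mid\xi).$$

The function $g$ is increasing. By Lemma 2(i) and (11), its equilibrium mean is at most $V\psi_*$. Comparison with a copy started in equilibrium shows that the actual law of $\xi$ is within $2dVa_{j-1}$ of equilibrium in total variation. This proves (12), and hence $a_K\le\mathcal V^K\psi_*$.

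After layer $K+1$, a spin in $Q$ agrees if the bonds in $E(B)$ agree and $Q\not\leftrightarrow B^c$. By the same comparison and (11), this fails with probability at most $4dVa_K+V\psi_*$. At that stage, therefore, each spin or bond disagrees with probability at most $\mathcal V^{K+1}\psi_*$, whatever the initial pair.

*Step 3: contraction.* A variable can disagree after a layer only if one of a fixed set of at most $\mathcal V$ variables disagreed before it. Condition on the pair at the start of a round. A given variable then disagrees at the end with probability at most $\mathcal V^K\cdot\mathcal V^{K+1}\psi_*$. That probability is zero unless one of at most $\mathcal V^{2K+1}$ fixed variables disagreed at the start.

Each round thus multiplies the largest disagreement probability by at most $\mathcal V^{4K+2}\psi_*\le\frac14$. The state space is finite, so every eigenvalue of $\mathcal A^*\mathcal A$ on mean-zero functions is at most $\frac14$. Equivalently, $\|\mathcal Af\|\le\frac12\|f\|$ for such $f$.

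*Step 4: return to single spins.* Let $f$ have mean zero and depend only on the spins. Telescoping gives

$$\tfrac12\|f\|\le\|f-\mathcal Af\|\le\sum_{j=1}^{K+1}\|f-\Pi_jf\|.$$

For commuting orthogonal projections $\pi_i$ one has $\|f-\prod_i\pi_if\|^2\le\sum_i\|f-\pi_if\|^2$. Both projections associated with a core condition on at least the spins outside $D$. Therefore

$$\mathrm{Var}f\le8(K+1)\sum_Q\langle\mathrm{Var}_{D(Q)}f\rangle .$$

Since $|D|<n$, each $D$ misses a coordinate hyperplane in every direction and embeds in $\mathbb Z^d$. Each site lies in at most $K$ of the sets $D$. Lemma 4 completes the proof. ∎

*Proof of Theorem 1(a, b).* Lemma 3 gives $\psi_r(x)\le Ce^{-cr}$ at every site. Take $\psi_*$ equal to this bound, so that no vertex is bad, and $V=(11\ell)^d$. For a large fixed $r$, Proposition 5 applies to all $n>V$. The smaller tori give finitely many irreducible chains. ∎

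The first claim of Theorem 2(a) follows.

*Proof of Theorem 2(b).* First take $n=n_t=\lceil C_0t\rceil$, with $C_0$ a large constant. With $c$ from Lemma 3, set

$$V=\lfloor c_2(\ln t)^{d/(d-1)}\rfloor,\qquad r=\lceil C_2\ln V\rceil,\qquad\psi_*=e^{-cr/2}.$$

Choose $C_2$ so that the condition on $\psi_*$ in Proposition 5 holds, and $c_2$ so that its conclusion gives $\lambda\ge t^{-1/2}$.

By Markov's inequality and a union bound, a box is bad with probability at most $e^{-cr/3}$ for large $t$. This event depends only on the signs within distance $5\ell$ of the box.

A core with $|Q^{(4\ell)}|>V$ contains a connected set of $j=\lfloor V/(11\ell)^d\rfloor$ linked bad boxes. There are at most $n^dC^j$ such sets of boxes. Each contains a fixed fraction of boxes whose badness events are independent. So such a core exists with probability at most

$$n^dC^je^{-c'rj}\le\exp(-c''V/r^{d-1}).$$

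Here we used $V/r^{d-1}\gg\ln t$. If there is no such core, the autocorrelation is at most $e^{-\sqrt t}$. This proves (3) for $n=n_t$.

For $n>n_t$, put $h=\lfloor n_t/10\rfloor$ and give the tori of sides $n$ and $n_t$ the same signs in $\Lambda_{2h+1}(0)$. Apply Lemma 2(ii) with $D=\Lambda_{2h}(0)$ and $Y=\Lambda_h(0)$, then (9) and Lemma 3 in the smaller torus. The two equilibrium configurations can be coupled to agree on $Y$, except with averaged probability $Ch^de^{-ch}$.

Run both dynamics with the same clocks and random numbers. A disagreement can reach the origin only along a self-avoiding path of $h$ sites whose clocks ring in order. By time $t$ this has probability at most $(2dt)^h/h!\le e^{-h}$, for $C_0$ large. Thus $|\Gamma_n(t)-\Gamma_{n_t}(t)|\le Ce^{-ct}$, and (3) follows. ∎

### 3.4 Slow unfrustrated regions

Now let $v>v_c$. For a cube $\Lambda'$ put $M=|\Lambda'|^{-1}\sum_{x\in\Lambda'}S_x$. Then $\langle M\rangle=0$ and $\mathcal E(M)\le1/|\Lambda'|$.

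*Proof of Theorem 1(c).* By (F2) we may assume $\phi^0=\phi^1=:\phi$. Let $\Lambda$ be an unfrustrated cube of side $L\to\infty$. Reversing the sign convention for $S_x$ at suitable sites makes all couplings in $\Lambda$ positive and does not change $\lambda$.

The law $\nu$ of the bonds inside $\Lambda$ is dominated by $\phi^1_\Lambda$. Deleting the edges that leave $\Lambda$ shows that $\nu\le e^{CL^{d-1}}\phi^0_\Lambda$ pointwise. Moreover, $\phi^0_\Lambda$ dominates independent free measures on subcubes of any fixed side. So for each $a>0$ the bond density is below $\phi(\omega_e=1)-a$ with probability at most $e^{-cL^d}$ for large $L$, first under $\phi^0_\Lambda$ and therefore also under $\nu$.

The mean densities under $\nu$ and $\phi^1_\Lambda$ thus have the same limit, and their monotone coupling differs on $o(L^d)$ edges on average. Hence $\nu$, seen from a uniformly chosen site of $\Lambda$, converges locally to $\phi$.

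For $y\in\Lambda_h(x)\subset\Lambda$, representation (2) gives

$$\langle S_xS_y\rangle\ge\nu\big(x\leftrightarrow y\text{ in }\Lambda_h(x)\big)-\nu\big(x,y\text{ both reach }\partial\Lambda_h(x)\text{ and are not joined in }\Lambda_h(x)\big).$$

Under $\phi$, the right side tends to $\phi(x\leftrightarrow y)\ge\theta^2$ as $h\to\infty$, by (F2) and FKG. So for any fixed size and large $L$, some subcube $\Lambda'$ of that size has $\langle M^2\rangle\ge\theta^2/2$. Then $\lambda\le2/(\theta^2|\Lambda'|)$, and the size is arbitrary. ∎

For random signs we can remove the influence of the exterior on the Ising spins exactly. We weight the boundary signs by the partition function, in the spirit of Nishimori (1981).

Let $\Lambda\supset\Lambda'$ be a cube of side $L<n/2$. Set the signs inside $\Lambda$ to $+1$, and fix those outside $E(\Lambda)$. Choose the signs of the edges leaving $\Lambda$ with probability proportional to the normalizing constant of (2), and then sample from (2). Call the joint law $\tilde{\mathbf P}$. Let $\tilde{\mathbf E}$ also include the equilibrium dynamics at the chosen signs.

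**Lemma 6.** *Under $\tilde{\mathbf P}$, the law of the bonds $\omega$ inside $\Lambda$ lies stochastically between $\phi^0_\Lambda$ and $\phi^1_\Lambda$. Given $\omega$, its clusters carry independent uniform Ising spins. Moreover,*

$$\Gamma_n(t)\ge e^{-CL^d}\min\tilde{\mathbf E}[M(0)M(t)], \tag{13}$$

*where the minimum is over the fixed exterior signs.*

*Proof.* Sum the weight in (2) over the sign of an edge $xy$ leaving $\Lambda$. The result is $2$ if the edge is closed and $v\,\delta_{\sigma_x\sigma_y}$ if it is open. Neither factor involves $S$, which proves the claim about the Ising spins.

Given all other bonds, $\omega$ has weight $v^{|\omega|}2^{k_1}s^{k_2}$. Here $k_1$ counts the clusters of $\omega$ in $\Lambda$, and $k_2$ counts the clusters in the whole torus. An edge is therefore open with conditional probability $v/(v+1)$, $v/(v+2)$ or $v/(v+q)$, according as its endpoints are otherwise joined inside $\Lambda$, only through the exterior, or not at all. Holley's inequality gives both dominations.

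The form $\langle f(0)g(t)\rangle$ is positive semidefinite. Cauchy–Schwarz and translation invariance of the sign distribution give $\Gamma_n(t)\ge\overline{\langle M(0)M(t)\rangle}$. The quantity under the bar is nonnegative, and each pattern of signs on $E(\Lambda)$ has probability at least $e^{-CL^d}$. This proves (13). ∎

*Proof of Theorem 2(a) for $T<T_c$.* Put $c_0=\frac12\phi^0(0\leftrightarrow\infty)^2>0$. By (F2) and FKG, $\phi^0(x\leftrightarrow y)\ge2c_0$ for all $x,y$. Given $\Lambda'$, choose a concentric $\Lambda$ so large that $\phi^0_\Lambda(x\leftrightarrow y)\ge c_0$ for $x,y\in\Lambda'$. Lemma 6 gives $\tilde{\mathbf E}M^2\ge c_0$.

By the spectral theorem, $\tilde{\mathbf E}[M(0)M(t)]$ is the Laplace transform of a positive measure with mass at least $c_0$ and first moment at most $1/|\Lambda'|$. By Jensen's inequality it is at least $c_0\exp[-t/(c_0|\Lambda'|)]$. Take $|\Lambda'|\ge1/(c_0a)$ and use (13). ∎

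*Proof of Theorem 2(c).* Take $\Lambda'=\Lambda$. Fix $L_0$ so that, in a wired cube of side $L_0$, the mean fraction of sites joined to the boundary is at most $\frac{17}{16}\theta$. Let $L$ be a multiple of $L_0$, and call a cluster of $\omega$ large if it has more than $L_0^d$ sites.

Every site of a large cluster is joined to the boundary of its subcube of side $L_0$. By Lemma 6, the bonds in these subcubes are dominated by independent wired measures. By Hoeffding's inequality, large clusters therefore cover at most $\frac98\theta L^d$ sites, except with probability $e^{-cL^d}$.

By Lemma 6 and (F3), one cluster has at least $\frac34\theta L^d$ sites, except with probability $e^{-cL^{d-1}}$. The other large clusters then cover at most $\frac38\theta L^d$ sites. The small clusters have independent signs, so their total contribution to $\sum_xS_x$ has modulus at most $\frac18\theta L^d$, except with probability $2e^{-cL^d}$. Altogether

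$$\tilde{\mathbf P}(|M|<\theta/4)\le Ce^{-cL^{d-1}}.$$

The dynamics is stationary and updates $\Lambda$ at rate $L^d$. So $|M|<\theta/4$ occurs at some time in $[0,t]$ with probability at most $C(1+tL^d)e^{-cL^{d-1}}$. Otherwise $M$ keeps its sign, since its jumps have size $2/L^d$. Hence

$$\tilde{\mathbf E}[M(0)M(t)]\ge\theta^2/16-C(1+tL^d)e^{-cL^{d-1}}.$$

Take $L$ to be a large constant times $(\ln t)^{1/(d-1)}$, rounded to a multiple of $L_0$. The right side is then at least $\theta^2/32$, and (13) gives (4). ∎

### 3.5 Percolation and the nonlinear susceptibility

For $T>T_0$, Lemmas 2 and 3 show that the averaged radius of an FK cluster has an exponential tail. So in the PSG

$$T_p\le T_0<T_c=T^*.$$

Franzese and Coniglio (2001) measured, with $N=n^d$,

$$\chi_{SG}(t)=\frac1N\overline{\Big\langle\Big[\sum_xS_x(0)S_x(t)\Big]^2\Big\rangle},\qquad f_\chi(t)=\frac{\chi_{SG}(t)-\chi_{SG}(\infty)}{N-\chi_{SG}(\infty)}.$$

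The function $f_\chi$ is a normalized sum of autocovariances of the products $S_xS_y$. Hence $0\le f_\chi(t)\le e^{-ct}$ whenever Theorem 1(a) or (b) applies.

In the PSG, Jensen's inequality gives $\chi_{SG}(t)\ge N\Gamma_n(t)^2$. For $T>T_0$ we also have $\chi_{SG}(\infty)\le\sum_y\overline{\mathbf P(0\leftrightarrow y)}\le C$. Thus

$$f_\chi(t)\ge\Gamma_n(t)^2-C/N .$$

For $T_0<T<T_c$, the lower bounds of Theorem 2 therefore pass to $f_\chi$ as $n\to\infty$. The simulated quantity also loses exponential decay exactly at $T_c$.

## 4. Conclusions

The dynamical transition of the PSG lies at the Griffiths temperature for all $s$ and $d$, strictly above the percolation temperature. For a fixed pattern of signs, the onset is at $T_c$ precisely when arbitrarily large unfrustrated cubes occur. In particular, there is an interval below $T_c$ in which the PFF model relaxes exponentially and the PSG does not.

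For $T_0<T<T_c$, with $d=2$ or $s=1$, bounds (3) and (4) give

$$\frac{\ln\ln[1/\Gamma_n(t)]}{\ln\ln t}\longrightarrow\frac d{d-1}\qquad(t\to\infty,\ n\ge Ct).$$

This establishes the exponent predicted by Randeria *et al.* (1985) in that interval, both for the simulated model and for the $\pm J$ SG in every dimension. In these cases (4) also excludes a stretched exponential, with or without a power-law prefactor, as the asymptotic law at any $T<T_c$.

Several questions remain. The intervals below $T_c$ supplied by the proof are small, and (3) and (4) differ by a power of $\ln\ln t$ in the exponent. For $d\ge3$ and $s\ge2$ we obtain (4) only at temperatures where the ferromagnetic estimate (F3) holds. We do not decide whether $T^*=T_p$ in the PFF model, and we do not treat the crossover to Arrhenius behaviour.
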